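# Immersed Lagrangian cobordisms and Legendrian contact homology in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Rutherford proved that the Legendrian contact DGA over $\mathbb Z/2$ is functorial for immersed exact Lagrangian cobordisms between one-dimensional Legendrians in 1-jet spaces. We prove this in every dimension, in contactizations, with integer and noncommutative coefficients. We also answer their question whether two embedded cobordisms can have Legendrian isotopic lifts without being exact Lagrangian isotopic. They can, in every dimension.

## 1. Introduction

### Setting

Let $(P,\theta)$ be an exact symplectic manifold of dimension $2n\ge2$, with $\omega=-d\theta$. Assume that it has finite geometry at infinity [EES2, Def. 2.1] and that its Liouville flow $\phi^\tau$ is complete. Cotangent bundles and Liouville manifolds are examples. Give $P\times\mathbb R$ the contact form $\alpha=dz-\theta$, and write $\lambda\cdot(p,z)=(\phi^{\log\lambda}p,\lambda z)$ for $\lambda>0$.

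Identify $T^*\mathbb R$ with $\mathbb C\ni s+iy$, and give $P\times\mathbb C\times\mathbb R$ the form $\alpha-y\,ds$. The *trace* of a family of Legendrian embeddings $j_s$ is the embedded Legendrian
$$(q,s)\mapsto\big(j_s(q),\ s,\ y=\alpha(\partial_sj_s(q))\big).$$
Its Reeb chords are the chords of the $j_s$ whose endpoints have equal $y$-coordinate.

The *cone* over a closed Legendrian $\Lambda$ is the trace of $s\cdot\Lambda$, $s>0$. A *conical cobordism* $\Sigma$ from $\Lambda_-$ to $\Lambda_+$ is an embedded Legendrian in $\{s>0\}$, compact over compact $s$-intervals, which is a $z$-translate of the cone over $\Lambda_-$ for small $s$ and of the cone over $\Lambda_+$ for large $s$. A *conical isotopy* is a smooth family of these, conical outside a common interval.

The contactomorphism $(t,p,z,w)\mapsto(\phi^tp,\ e^t+iz,\ e^tz+w)$ identifies conical cobordisms with embedded Legendrian lifts of immersed exact Lagrangian cobordisms in the symplectization. Chords correspond to double points. Cobordisms are concatenated by translating in $t$ and $w$ and gluing, as in [PR, §4].

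Fix a commutative ring $k$, a possibly noncommutative $k$-algebra $R$, and a $\mathbb Z/\rho$ Maslov covering of $P$. A *decoration* of a Legendrian consists of a $\mathbb Z/\rho$-grading and a flat principal $R^\times$-bundle. If $2\ne0$ in $k$, we also require that $\rho$ be even, that the grading induce an orientation, and that a spin structure be given. Examples are $R=k=\mathbb Z$, $R=k=\mathbb Z[H_1\Sigma]$, and $R=\mathbb Z[\pi_1\Sigma]$ with $k=\mathbb Z$. Outside Section 8, all Legendrians and isotopies are decorated.

### Previous results

* Pan and Rutherford [PR, Thms. 1.2, 1.3] proved the statement of Theorem A below for $P=T^*M$, $\dim M=1$ and $R=\mathbb Z/2$. Their dimension restriction comes from the use of gradient flow trees.
* For *embedded* cobordisms, Ekholm [Ek] and Ekholm–Honda–Kálmán [EHK] constructed DGA maps over $\mathbb Z/2$, invariant up to homotopy under exact Lagrangian isotopy. Karlsson [Ka] constructed these maps over $\mathbb Z$ in 1-jet spaces and proved the composition law.
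* For *immersed* cobordisms in any dimension, Chantraine, Dimitroglou Rizell and Ghiggini [CDG, §5] constructed a cobordism algebra and DGA maps in characteristic two, and studied their behaviour under splitting a cobordism.

To my knowledge, invariance of the whole diagram under Legendrian isotopy of the lift was not known for $n\geq2$, even over $\mathbb Z/2$.

### New results

Write $\mathcal A(\Lambda)$ for the Legendrian contact DGA over $R$.

**Theorem A.** *Let $n\geq 1$. Let $\Sigma$ be a chord generic conical cobordism between chord generic Legendrians $\Lambda_\pm\subset P\times\mathbb R$. Fix regular almost complex structures $J_\pm$ for $\Lambda_\pm$.*

1. *There is a triangular DGA $\mathcal A(\Sigma)$ over $R$, freely generated by the chords of $\Sigma$ and of $\Lambda_-$, and a diagram of DGA maps*
$$M_\Sigma=\big(\mathcal A(\Lambda_+)\xrightarrow{f_\Sigma}\mathcal A(\Sigma)\supset\mathcal A(\Lambda_-)\big).$$
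2. *If $\Sigma$ and $\Sigma'$ are conically isotopic, then for any auxiliary choices there is a stable tame isomorphism $\varphi:\mathcal A(\Sigma)*S\to\mathcal A(\Sigma')*S'$ which is the identity on $\mathcal A(\Lambda_-)$ and for which $\varphi f_\Sigma$ is DGA homotopic to $f_{\Sigma'}$.*
3. *Up to the equivalence in (2), concatenation corresponds to composition of diagrams by pushout, and cones give identities. Thus $\Sigma\mapsto M_\Sigma$ is a contravariant functor.*

An embedded Lagrangian cobordism has $\mathcal A(\Sigma)=\mathcal A(\Lambda_-)$. It therefore induces a map $\mathcal A(\Lambda_+)\to\mathcal A(\Lambda_-)$ over $R$ whose homotopy class depends only on the conical isotopy class of its lift. Pan and Rutherford asked whether this relation is really coarser than exact Lagrangian isotopy [PR, Question 1.5].

**Theorem B.** *In the following statements, smooth isotopies are compactly supported.*

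1. *For every $n\ge1$, some two-component Legendrian in $\mathbb R^{2n+1}$ has infinitely many embedded exact Lagrangian self-concordances that are pairwise not smoothly isotopic, but whose lifts are all conically isotopic to the cone.*
2. *For every $N$, some Legendrian knot in $\mathbb R^3$ has $N$ embedded exact Lagrangian self-concordances that are pairwise not smoothly isotopic, but whose lifts are conically isotopic.*

The main step towards Theorem A is Theorem 6.1, which gives stable tame invariance relative to both ends at once. Its proof uses neither flow trees nor gluing at degenerate double points. Three ideas are borrowed: Morse ends from Ekholm–Kálmán [EK], the minimum–maximum–minimum trace from Ekholm–Etnyre–Sullivan [EES1], and the encoding of $f_\Sigma$ in a larger DGA from [PR].

Our maps are defined by holomorphic discs in the Lagrangian projection. We do not prove a comparison with the flow-tree counts of [PR] or the symplectization counts of [EHK].

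## 2. Algebra

An *extension* $E\subset B$ of DGAs is obtained by freely adjoining, over $k$, generators $x_1,\dots,x_m$ with $\partial x_j$ in the subalgebra generated by $E$ and $x_1,\dots,x_{j-1}$. A *triangular DGA* is an extension of $R$, which sits in degree zero with zero differential. All maps are the identity on $R$. We write $x^\times$ for any element $uxv$ with $u,v\in R^\times$.

An isomorphism of extensions is *tame over $E$* if it fixes $E$ and is a composition of relabellings and substitutions $x_j\mapsto x_j^\times+w$, where $w$ does not involve $x_j$. A *stabilization* $B*S$ adjoins finitely many pairs of generators $p,\partial p$. Write $B\sim_EB'$ if $B$ and $B'$ have stabilizations that are tamely isomorphic over $E$.

For a DGA map $g:E\to E'$, the pushout $g_*B$ is the extension of $E'$ with the same generators, with $g$ applied to their differentials. Pushout takes $\sim_E$ to $\sim_{E'}$.

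**Lemma 2.1** (cf. [Ch]). *Suppose the generators of an extension $E\subset B$ are partitioned into pairs $(p,q)$ with $\partial p=q^\times+w$, where $w$ involves only $E$ and generators preceding $q$. Then $B\cong E*S$ tamely over $E$.*

*Proof.* Replace each $q$ by $\partial p$, in order. ∎

A *homotopy* $g\simeq g'$ is a degree one $(g,g')$-derivation $K$, vanishing on $R$, with $g-g'=\partial K+K\partial$. Equivalently, it is a DGA map into $B\otimes_kC^*(\Delta^1)$, where $B$ is the target and $C^*$ denotes normalized cochains.

Homotopy is an equivalence relation when the source is triangular. Indeed, maps from such a source lift, one generator at a time, through any surjection with acyclic kernel. Applying this to the restriction of $B\otimes C^*(\Delta^2)$ to a horn gives symmetry and transitivity.

A *diagram* is $M=(A_+\xrightarrow fB\supset A_-)$, with $A_\pm$ triangular and $A_-\subset B$ an extension. Write $M\simeq M'$ if there is a tame isomorphism $\varphi:B*S\to B'*S'$ over $A_-$ with $\varphi f\simeq f'$.

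The projection $\pi:B*S\to B\subset B*S$ is homotopic to the identity, by the derivation sending $\partial p$ to $p$ and all other generators to zero. Hence
$$(A_+\xrightarrow fB*S\supset A_-)\simeq(A_+\xrightarrow{\pi f}B\supset A_-).\tag{2.1}$$

For $M_j=(A_j\xrightarrow{f_j}B_j\supset A_{j-1})$, $j=1,2$, define
$$M_1\circ M_2=\big(A_2\to(f_1)_*B_2\supset A_0\big).$$

**Lemma 2.2.** *Equivalence classes of diagrams form a category.*

For $R=\mathbb Z/2$ this is the category of [PR, §3].

*Proof.* Associativity and identities are clear. An equivalence of $M_2$ pushes out along $f_1$, and a stable tame isomorphism of $B_1$ extends to the pushout. It remains to treat a homotopy $K$ between maps $g,g':A_1\to B_1$.

Let $G':B_2\to g'_*B_2$ be the canonical map. Extend $g$ to $G:B_2\to g'_*B_2$, and $K$ to a $(G,G')$-derivation, by setting successively
$$Kx_j=0,\qquad Gx_j=G'x_j+K\partial x_j.$$
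Inductively $G-G'=\partial K+K\partial$, and
$$\partial Gx_j=G'\partial x_j+(G-G')\partial x_j=G\partial x_j.$$
Thus $G$ induces a DGA map $g_*B_2\to g'_*B_2$ over $B_1$ of the form $x_j\mapsto x_j+(\text{earlier terms})$. This is a tame isomorphism, and $Gf_2\simeq G'f_2$. ∎

## 3. Analytic input

Let $Q=P\times\mathbb C^j$, and let $L\subset Q\times\mathbb R$ be a closed Legendrian. It is *chord generic* if its projection to $Q$ has only transverse double points. A chord $c$ has upper and lower endpoints $c^\pm$ and length $\ell(c)$.

Almost complex structures $J$ are compatible with the symplectic form. They are also *bounded*: their metrics are uniformly equivalent to a fixed product metric of finite geometry. We take $J$ to be *adapted*: near each double point it is integrable and the two sheets are real analytic.

A *disc* is a nonconstant $J$-holomorphic disc in $Q$, with boundary lifting to $L$, with one positive puncture and any number of negative punctures. Traversed counterclockwise, the boundary jumps up at the positive puncture. We use the following established facts.

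**(H1) Compactness** [EES2, Prop. 2.3]. A disc with punctures $a;b_1,\dots,b_m$ has area $\ell(a)-\sum\ell(b_i)>0$. Sequences of discs have subsequences converging to broken discs, which are trees of discs. This also holds for convergent sequences of $J$.

With the implicit function theorem this gives *persistence*. If all broken discs with given punctures are unbroken, rigid and transversely cut out, then the same holds for nearby $J$, with the same number of discs. That number may be zero.

**(H2) Transversality** [EES2, Prop. 2.3 and the proof of Lemma 4.5]. Discs of formal dimension at most one with positive puncture at $a$ become transversely cut out after an arbitrarily small adapted perturbation of $J$, supported near the double point $a$. We call $J$ *regular* if this transversality holds for all $a$.

**(H3) The DGA** [EES1; EES2, §2.3]. For regular $J$, counting rigid discs defines a DGA $\mathcal A(L)$, triangular with respect to length. A disc contributes $\pm g_0b_1g_1\cdots b_mg_m$, where the $g_i$ are the holonomies along its boundary arcs, for fixed trivializations at chord endpoints. The holonomies are constant on components of moduli spaces, so they do not affect the proof that $\partial^2=0$.

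Signs are defined by determinant lines. Each chord $c$ has a capping operator $D_c$ on a disc with one positive puncture. Its boundary condition is a graded spin path between the two tangent planes, its index is $|c|+1$, and we fix an orientation of $\det D_c$. Glue the $D_{b_i}$ to the linearized operator of a disc. The spin structure identifies the determinant line of the result with $\det D_a$, and this orients the moduli space. We use the form of this rule in [Se, §§11–12], whose remaining universal signs do not involve $\dim L$.

**(H4) Monotonicity** [Si, §4]. Suppose a nonconstant holomorphic curve passes through the centre of a ball, is proper in it, and has boundary there only on an embedded Lagrangian. Then its area is at least a positive constant. This constant depends only on the radius, a $C^0$ bound for $J$, and bounds on the geometry of the ball and the Lagrangian.

By (H4), discs stay in a compact set, and changing $J$ sufficiently far away does not affect them. As in [EES2, §2.4] and [EK], the facts above also apply to non-closed $L$, once the boundaries of all discs considered are confined to a compact subset of its interior.

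## 4. Walls

Let $L\subset Q\times\mathbb C\times\mathbb R$. We call $\{s=s_0\}$ a *wall* if, near it, $L$ is the trace of a family $L_s$ such that:

* the *slice* $L_{s_0}$ is chord generic, and $y=0$ along it;
* near each endpoint $x$ of a chord of the slice, $L_s$ is the $z$-translate of $L_{s_0}$ by $\kappa_x(s-s_0)^2/2$, for a constant $\kappa_x$.

The chords of the slice are then transverse chords of $L$. The wall is *minimal* if $\kappa_{c^+}>\kappa_{c^-}$ for all of them, and *maximal* if the reverse inequalities hold. We call $J$ *split* along the wall if $J=J_0\oplus i$ for $s$ near $s_0$, with $J_0$ a fixed structure on $Q$.

Parts (a) and (b) below are a version of [EK, Lemma 3.4].

**Lemma 4.1.** *Let $J$ be split along a wall.*

*(a) A disc either lies in $Q\times\{s_0\}$, or its interior misses $\{s=s_0\}$.*

*(b) A disc with its positive puncture on a minimal wall, or with a negative puncture on a maximal wall, lies in $Q\times\{s_0\}$.*

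*(c) For a minimal wall, the gradings of chords of the slice, and the formal dimensions, regularity and signs of its discs, are the same in $L$ as in the slice.*

*Proof.* Take $s_0=0$, and let $v$ be the $\mathbb C$-component of the disc. For some $\delta,C>0$, the map $v$ is holomorphic where $|s|<\delta$, and there $L$ satisfies $|y|\le C|s|$.

(a) Over each of the two regions $\{|s|<\delta,\ \pm y>C|s|\}$, the map $v$ is proper and holomorphic. So it either covers the region or misses it. Since $v$ is bounded, it misses both.

By the open mapping theorem, $v$ then vanishes identically near any interior point where $s=0$. The set of such points is therefore open and closed in the open disc.

(b) Suppose $v\not\equiv0$, and consider a puncture on the wall, with coordinate $\zeta\in[0,\infty)+i[0,1]$. The edges $\operatorname{Im}\zeta=0,1$ map to lines through $0$ at angles $\vartheta_0,\vartheta_1\in(-\pi/2,\pi/2)$. By Schwarz reflection, the leading term of $v$ is a nonzero real multiple of $e^{i\vartheta_0-\lambda\zeta}$, where $\lambda>0$ and $\lambda\equiv\vartheta_0-\vartheta_1\pmod\pi$.

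By (a), this term cannot cross the imaginary axis. Hence $\vartheta_0-\vartheta_1=\lambda>0$. At a positive puncture the edge $\operatorname{Im}\zeta=0$ lies on the lower sheet, so $\kappa_{c^-}>\kappa_{c^+}$. At a negative puncture we get the reverse inequality.

(c) Along the slice, $TL=TL_{s_0}\oplus\mathbb R(1+i\kappa)$ for a real function $\kappa$. So the linearized operator is the sum of the operator in the slice and the standard $\bar\partial$ on functions with boundary values in $\mathbb R(1+i\kappa)$.

This normal operator is injective, since the arguments for (a) and (b) apply to any element of its kernel. Its index is $1+\Theta/\pi$, where $\Theta$ is the total rotation of the boundary line, closed up by the short clockwise rotation at each puncture. The resulting loop passes through the vertical exactly once, clockwise, at the positive puncture. So $\Theta=-\pi$, the index is zero, and the normal operator is invertible.

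Cap each chord by the sum of its cap in the slice and a path of non-vertical lines. The normal caps are invertible by the same argument. So are the glued normal operator and every operator in the linear homotopy of $\kappa$ joining it to the normal cap of the positive puncture. All indices and identifications of determinant lines therefore reduce to those in the slice. ∎

A *walled Legendrian* over an interval or rectangle $D$ is a compact Legendrian in $P\times T^*D\times\mathbb R$, with a small extension beyond $\partial D$, for which each face of $D$ is a minimal wall. We use only chords over $D$, and take $J$ split along the faces.

By Lemma 4.1, discs stay over $D$. If $J$ is regular on the faces, (H2) makes it regular by a perturbation near the interior chords. Thus a chord generic walled Legendrian has a DGA, which contains the DGAs of its faces.

Over an interval we call $L$ a *walled cobordism* from its left slice $\Lambda_-$ to its right slice $\Lambda_+$, and put
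$$M(L)=\big(\mathcal A(\Lambda_+)\hookrightarrow\mathcal A(L)\supset\mathcal A(\Lambda_-)\big).$$
Suppose $L_1$ (on the left) and $L_2$ agree near a common wall, together with their almost complex structures. By Lemma 4.1, every disc of the union is a disc of $L_1$ or of $L_2$. Hence
$$M(L_1\cup L_2)=M(L_1)\circ M(L_2).\tag{4.1}$$

Two adjustments will be used without further comment.

*Collars.* In a 1-jet neighbourhood of the slice, a wall is given by $L_s=j^1\big((s-s_0)^2F_s\big)$. The conditions on $F$ defining a minimal wall are convex. So any two collars can be matched by an isotopy of walled cobordisms with fixed slices.

*Reparametrization.* We may apply the cotangent lift of a diffeomorphism of intervals that is a translation near the endpoints. Transport $J$, and cut it off for large $|y|$ to keep it bounded. By (H4), the DGA is unchanged.

## 5. The trace of a short isotopy

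Let $L_r\subset Q\times\mathbb R$ be one of the following:

* an isotopy of closed chord generic Legendrians, with $Q=P$;
* a generic isotopy of walled cobordisms with fixed slices $\Lambda_\pm$, with $Q=P\times\mathbb C$.

In the second case, all almost complex structures restrict to $J_\pm$ on the walls. The only chords near the walls are those of $\Lambda_\pm$, so genericity can be arranged away from the walls. It means that $L_r$ is chord generic except at finitely many $r$, where one pair of chords is born or dies. There are no triple points, because $\dim L_r\ge2$.

Fix $r_*$. We compare two regular pairs $(L',J')$ and $(L'',J'')$ in two situations.

**(I)** The isotopy is constant and chord generic, and $J',J''$ are arbitrary.

**(II)** $L'=L_{r'}$ and $L''=L_{r''}$, where $r',r''$ lie within a small $\eta$ of $r_*$, and $J',J''$ are the structures chosen in Step 1 below. If $r_*$ is a birth–death time, then $r'$ lies on the side without the extra pair.

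All our disc counts reduce to one observation.

**Lemma 5.1.** *Let $D^\pm$ be transverse linear Lagrangian discs through the centre of a Darboux ball $N$. Let $\gamma^\pm\subset\mathbb C$ be transverse graphs over $\mathbb R$. On $N\times\mathbb C$ use $J_v\oplus i$, where $J_v$ may depend on $v\in\mathbb C$. The nonconstant finite-area strips with one edge on each of $D^\pm\times\gamma^\pm$ are exactly the Riemann maps onto the bigons between $\gamma^\pm$, constant in $N$. They are rigid and transversely cut out.*

*Proof.* The radial primitive of $\omega$ vanishes on $D^\pm$. So the $N$-component has zero area and is constant.

The $\mathbb C$-component is holomorphic. Its degree alternates between $1$ and $-1$ on the bigons between its two punctures, and is zero elsewhere. So it covers exactly one bigon, once.

The linearization splits. Its $\mathbb C$-part is the surjective index one operator of an embedded bigon. Its $N$-part has constant transverse boundary conditions, hence index zero, and it is injective by the same area argument. ∎

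**Step 1: charts.** After applying a family of Hamiltonian diffeomorphisms of $Q$ supported away from the walls, we may assume the following. Around each transverse interior double point $c$ of $L_{r_*}$ there is a Darboux ball $N_c$ in which the projection of $L_r$ is a fixed pair of linear discs $D^\pm$, for all $r$ near $r_*$. For the chords of $\Lambda_\pm$, choose such balls in $P$.

At a birth–death point, the normal form for a birth of critical points gives an $r$-dependent Darboux chart. In it, one sheet is the zero section and the other is the graph of
$$d\Big(x_1^3/3-\sigma(r)x_1+\sum_{i>1}\pm x_i^2\Big),$$
where $\sigma$ changes sign at $r_*$. For $\sigma>0$ there are two extra chords $a,b$, with $\ell(a)>\ell(b)$.

In situation (II), choose uniformly bounded adapted structures $J_r$ that are standard in the interior charts. In an outer shell of the birth chart the two sheets stay uniformly apart. By (H4), a disc with positive puncture at $a$ or $b$ that leaves this chart has area at least some $\hbar>0$, independent of $r$.

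A disc inside the chart has exactly one negative puncture. Indeed, its boundary must return to the first sheet, and $a,b$ have nearly equal lengths. By Lemma 5.1, the only such disc is one bigon from $a$ to $b$.

Take $\eta$ so small that $\ell(a)-\ell(b)<\hbar$. Perturb each chord generic pair to a regular one, slightly enough for persistence to apply. Then
$$\partial a=b^\times+(\text{words in chords shorter than }b).\tag{5.1}$$

**Step 2: the Legendrian $T$.** Choose a contact Hamiltonian $H$ near $L_{r_*}$ that equals the constant $z(x)$ near each chord endpoint $x$. Near each wall, take it independent of $(s,y)$. Its flow $\Phi^\mu$ is a $z$-translation near chord endpoints, and it preserves $\{s=s_0,\ y=0\}$ for each wall.

Let $m:[0,1]\to[0,1]$ equal $t^2$, $1-(t-\frac12)^2$ and $(t-1)^2$ near $0,\frac12,1$ respectively, with no other critical points. Let $\beta(t)$ interpolate from $r'$ to $r''$ by a fixed cutoff function varying only in $[\frac23,\frac56]$. In situation (I), take $\beta=r_*$. Let $T$ be the trace, in the new variable $t$, of
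$$\Phi^{\varepsilon m(t)}(L_{\beta(t)}).$$

For small $\varepsilon,\eta$, every chord of a member of this family is close to a chord $c_*$ of $L_{r_*}$. The values of the coordinate dual to $t$ at its two endpoints differ by
$$\varepsilon m'(t)\ell(c_*)+O(\eta),$$
with the error supported in $[\frac23,\frac56]$.

So for $\eta\ll\varepsilon$, the chords of $T$ are as follows. Each chord $c$ of $L'$ gives three chords $c_0,\hat c,c_1$, at $t=0,\frac12,1$. If $L''$ has the extra pair $a,b$, it appears at $t=1$.

The Legendrian $T$ is walled, with slices $L'$ and $L''$ at $t=0$ and $t=1$. It also has a maximal wall at $t=\frac12$. Its slices at the $s$-walls are the traces of $\Phi^{\varepsilon m(t)}\Lambda_\pm$.

**Step 3: discs of small area.** Use $J_t\oplus i$, where $J_t$ is the pointwise geodesic from $J'$ to $J''$, traversed during $[\frac23,\frac56]$. Over $N_c$, the projection of $T$ is
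$$(D^+\times\gamma^+)\cup(D^-\times\gamma^-).$$
Here the graphs $\gamma^\pm$ are $C^2$-small and cross exactly at $t=0,\frac12,1$.

Over an outer shell of $N_c$ the sheets stay uniformly apart. So, after decreasing $\hbar$ independently of $\varepsilon$ and $\eta$, (H4) confines to $N_c\times\mathbb C$ every disc of area less than $\hbar$ with positive puncture at $c_0,\hat c$ or $c_1$. As in Step 1, such a disc has exactly one negative puncture. Lemma 5.1 now gives:

$(\ast)$ *The only discs of area less than $\hbar$ with positive puncture at $c_0,\hat c$ or $c_1$ are two transversely cut out bigons, from $\hat c$ to $c_0$ and from $\hat c$ to $c_1$.*

Here we choose $\varepsilon$, and then $\eta$, so small that these bigons do have area less than $\hbar$. If $c$ is a chord of $\Lambda_\pm$, then $(\ast)$ follows from Lemma 4.1 and the same argument in the slice.

**Step 4: regularity.** First make the structures on the $s$-slices regular by small perturbations near their chords $\hat c$. Extend these perturbations as products near the $s$-walls, cutting off in $s$ away from the interior balls $N_c$. Then perturb near the interior chords $\hat c$.

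The result is regular, split along all faces, and unchanged near $t=0,1$. By $(\ast)$ and persistence,
$$\partial\hat c=c_0^\times+c_1^\times+(\text{words in chords shorter than both }c_0\text{ and }c_1).\tag{5.2}$$

Finally, the diffeomorphisms of Step 1 can be undone by applying their suspension along $\beta$ to $T$ and to its almost complex structure. The suspension is a product near the faces, and it does not change the DGA.

## 6. Invariance relative to both ends

**Theorem 6.1.** *Let $L_0,L_1$ be chord generic walled cobordisms, isotopic through walled cobordisms with fixed slices $\Lambda_\pm$. Put $E=\mathcal A(\Lambda_-)*_R\mathcal A(\Lambda_+)$. For any regular structures extending $J_\pm$,*
$$\mathcal A(L_0)\sim_E\mathcal A(L_1).$$

*Proof.* We first show that $\mathcal A(L')\sim_E\mathcal A(L'')$ in situations (I) and (II).

Let $Z\subset\mathcal A(T)$ be the sub-DGA generated by the chords on the two $s$-walls. It contains two copies of $E$, with inclusions $i_0,i_1:E\to Z$ at $t=0,1$. By Lemma 4.1, $\mathcal A(T)$ contains the extensions $(i_0)_*\mathcal A(L')$ and $(i_1)_*\mathcal A(L'')$ of $Z$.

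Order chords by length. Over the first extension, pair the remaining generators as $(\hat c,c_1)$, together with $(a,b)$ if present. Over the second, pair them as $(\hat c,c_0)$. By (5.1), (5.2) and Lemma 2.1, $\mathcal A(T)$ is a stabilization of each. Hence
$$(i_0)_*\mathcal A(L')\sim_Z(i_1)_*\mathcal A(L'').$$

In the same way, $Z$ is a stabilization of $i_1E$. Let $\pi:Z\to E$ be the projection, so that $\pi i_1=\mathrm{id}$, and put $g=\pi i_0$. Pushing out along $\pi$ gives
$$g_*\mathcal A(L')\sim_E\mathcal A(L'').\tag{6.1}$$

We do not need to compute $g$. It depends only on the $s$-slices of $T$ and their almost complex structures. Repeat the construction with $(L'',J'')$ replaced by $(L',J')$, keeping $H$, $\varepsilon$ and the perturbations on the $s$-slices. This yields the same $g$, so
$$g_*\mathcal A(L')\sim_E\mathcal A(L').$$
Together with (6.1), this gives $\mathcal A(L')\sim_E\mathcal A(L'')$.

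Now make the given isotopy generic. By (I), the $\sim_E$-class of $\mathcal A(L_r)$ is independent of $J$. By (II), it is the same for all chord generic $L_r$ with $r$ near any given $r_*$. Compactness of $[0,1]$ finishes the proof. ∎

In particular, the class of $M(L)$ is an isotopy invariant of a walled cobordism.

Call a diagram *ordinary* if it is equivalent to one of the form $(A_+\xrightarrow gA_-=A_-)$. Compositions of ordinary diagrams are ordinary.

**Lemma 6.2.** *Let $W$ be a walled cobordism which is the trace of a path homotopic, relative to its endpoints, to a path of closed chord generic Legendrians. Then $M(W)$ is ordinary. If the latter path is constant and both ends carry the same $J$, then $M(W)$ is invertible.*

*Proof.* Homotopic paths have isotopic traces. So $W$ is isotopic to a finite union of traces $T$ from Section 5 with $Q=P$, where those of type (I) are used to change $J$. Each $\mathcal A(T)$ is a stabilization of $\mathcal A(L')$, so $M(T)$ is ordinary by (2.1). Theorem 6.1 and (4.1) give the first claim.

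In the constant case a single $T$ suffices. The projection $\pi:\mathcal A(T)\to\mathcal A(L')$ kills $\hat c$ and $\partial\hat c$. By (5.2) and induction on length,
$$\pi(c_1)=c_0^\times+(\text{words in shorter chords}).$$
So $\pi$ restricts to an isomorphism $\mathcal A(L'')\to\mathcal A(L')$. ∎

## 7. Proof of Theorem A

### Invariance and composition

Cut $\Sigma$ at one level in each conical end. The two slices are images of $\Lambda_\pm$ under elements of the contractible group $\mathcal G$ of rescalings and $z$-translations. Attach traces of paths joining these slices to $\Lambda_\pm$, homotopic to paths given by $\mathcal G$, and ending in minimal walls. Call the resulting walled cobordism $\overline\Sigma$ a *closure* of $\Sigma$.

Up to isotopy and reparametrization, $\overline\Sigma$ depends only on the conical isotopy class of $\Sigma$. By Theorem 6.1, so does the class of $M(\overline\Sigma)$.

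The union $\overline\Sigma_1\cup\overline\Sigma_2$ differs from a closure of the concatenation $\Sigma_2\circ\Sigma_1$ by the insertion of the trace of a nullhomotopic loop. So the two are isotopic, and (4.1) gives
$$M(\overline{\Sigma_2\circ\Sigma_1})\simeq M(\overline\Sigma_1)\circ M(\overline\Sigma_2).$$
In particular, the class of a cone is idempotent. It is invertible by Lemma 6.2, and is therefore the identity.

Parts (2) and (3) follow once we find a representative of $M(\overline\Sigma)$ with the generators stated in (1).

### A representative with the stated generators

Translate in the symplectization direction and add a function of $s$ to $z$. These conical isotopies preserve the set of chords. They let us assume that $\Sigma$ is exactly the cone over $\Lambda_-$ for $s\le2$, and the cone over $\Lambda_+$ for $s\ge s_1$.

For a closed chord generic $\Lambda$, let $\Phi$ be the flow of Step 2. If $\mu$ is small, the chords of $h\cdot\Phi^\mu\Lambda$ correspond to those of $\Lambda$, with lengths multiplied by $G=h(1+\mu)$. So the trace of $h(s)\cdot\Phi^{\mu(s)}\Lambda$ has chords exactly at the critical points of $G(s)$.

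*The negative end.* Over $[1,2]$, use such a trace for $\Lambda_-$, with:

* $h=1$ and $\mu=(s-1)^2$ near $s=1$;
* $h=s$ and $\mu=0$ near $s=2$;
* $G'>0$ on $(1,2]$.

To arrange this, choose $G$ and a small $\mu$ first, and solve for $h$. We obtain a minimal wall with slice $\Lambda_-$ and no other new chords.

*The positive end.* Choose $\lambda>s_1$ so large that every chord of $\Lambda'=\lambda\cdot\Lambda_+$ is longer than every chord of $\Sigma$ and of $\Lambda_-$. Fix a regular $J'$ for $\Lambda'$. Let $T$ be the trace of Section 5 from $(\Lambda',J')$ to itself, with constants $\varepsilon,\hbar$. Put $t=s-s_1$. Over $t\in[0,1]$, use the trace of $h\cdot\Phi^\mu\Lambda'$, with:

* $h=s/\lambda$ and $\mu=0$ near $t=0$;
* $h=1$ and $\mu=\varepsilon m(t)$ for $t\ge\frac14$;
* $G'>0$ for $t<\frac12$.

The result is a walled cobordism $L$ from $\Lambda_-$ to $\Lambda'$, equal to $T$ for $t\ge\frac14$. Its chords are those of $\Lambda_-$ and $\Sigma$, together with $\hat c$ and $c_1$ for each chord $c$ of $\Lambda'$. Choose an adapted $J$, split along the faces, extending $J_-$, and equal to $J'\oplus i$ for $t\ge\frac14$.

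Consider a broken disc with positive puncture $\hat c$ and a negative puncture of length at least $\ell(c_1)$. Its total area is less than $\hbar$. Its top component also has a negative puncture of length at least $\ell(c_1)$. By the choice of $\lambda$, that puncture lies at $t=\frac12$ or $t=1$.

Lemma 4.1, applied to the maximal wall, confines this component to $t\ge\frac12$. It is thus a disc of $T$. By $(\ast)$ it is the bigon from $\hat c$ to $c_1$, and there are no further components.

After a small regular perturbation of $J$, persistence gives
$$\partial\hat c=c_1^\times+(\text{words in chords shorter than }c_1).$$

Define $\mathcal A(\Sigma)\subset\mathcal A(L)$ to be the subalgebra generated by the chords of $\Sigma$ and $\Lambda_-$. It is a sub-DGA, because these are the shortest chords. By Lemma 2.1, $\mathcal A(L)$ is a stabilization of it. So (2.1) gives
$$M(L)\simeq\big(\mathcal A(\Lambda')\xrightarrow{\pi}\mathcal A(\Sigma)\supset\mathcal A(\Lambda_-)\big).$$

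Let $W$ be a walled trace of the rescaling from $\Lambda'$ to $\Lambda_+$. Then $L\cup W$ is a closure of $\Sigma$. By Lemma 6.2, $M(W)$ is represented by a map $g:\mathcal A(\Lambda_+)\to\mathcal A(\Lambda')$. Set $f_\Sigma=\pi g$. By (4.1),
$$M(\overline\Sigma)\simeq\big(\mathcal A(\Lambda_+)\xrightarrow{f_\Sigma}\mathcal A(\Sigma)\supset\mathcal A(\Lambda_-)\big).$$
This proves Theorem A. ∎

## 8. Proof of Theorem B

### Part (1)

We move one component around the other. Use coordinates $(x,\xi,z)$ on $J^1\mathbb R^n$. Let $K$ be the Legendrian sphere with front
$$z=\pm(1-|x-x_0|^2)^{3/2},\qquad x_0=(4,0,\dots,0).$$
Its only point with $\xi=0$ and $z>0$ is the pole $(x_0,0,1)$. There $K$ meets $\{\xi=0\}$ transversely.

Let $U$ have front
$$z=\pm\delta\big(1-(|x|-2)^2\big)^{3/2},\qquad1\le|x|\le3.$$
For $n=1$, restrict to $x>0$ here and below. Let $U(\lambda,h)$ be the image of $U$ under $(x,\xi,z)\mapsto(\lambda x,\xi/\lambda,z+h)$.

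As $\delta\to0$, $U(\lambda,h)$ converges to $\{\lambda\le|x|\le3\lambda,\ \xi=0,\ z=h\}$. So for small $\delta$ it misses $K$ whenever $(\lambda,h)$ lies on the boundary of the rectangle $[1,5]\times[\frac12,\frac32]$. Put $\Lambda=K\sqcup U(1,\frac32)$.

**The concordances.** Let $(\lambda(s),h(s))$ run $m$ times around this boundary, and equal $(1,\frac32)$ outside a compact subset of $(0,\infty)$. Arrange that $h'\neq0$ whenever $\frac12<h<\frac32$. Let $\Sigma_m$ be the trace of $s\cdot\big(K\sqcup U(\lambda(s),h(s))\big)$.

If $j_s$ parametrizes $U(\lambda(s),h(s))$, then on that component
$$y=z(j_s)+s\,\alpha(\partial_sj_s).\tag{8.1}$$
The level $t=\log s$ of the corresponding Lagrangian is obtained from $j_s$ by replacing $z$ with $y$. Reparametrize the path by $s\mapsto s^\epsilon$. The last term of (8.1) is then $O(\epsilon)$ in $C^1$. For small $\epsilon$ every level is embedded and misses $K$. So $\Sigma_m$ lifts an embedded exact concordance $(\mathbb R\times K)\sqcup V_m$.

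**The lifts are trivial.** Replace $\lambda$ by $\lambda_u=1+u(\lambda-1)$, for $u\in[0,1]$. Each component of the trace stays embedded.

If $U(\lambda_u(s),h(s))$ meets $K$, then $\frac12<h(s)<\frac32$. So $\lambda_u$ is locally constant there and $h'\neq0$. By (8.1), the $y$-coordinates of the two components then differ by $sh'(s)\ne0$. The components of the trace therefore stay disjoint, and we have a conical isotopy.

At $u=0$ the path lies in the side $\lambda=1$, along which it contracts. Thus $\Sigma_m$ is conically isotopic to the cone.

**The concordances are distinct.** Suppose a compactly supported diffeomorphism $\Psi$ takes the $m$-th concordance to the $m'$-th. Choose $C$ large, so that $\Psi$ is supported in $\{|t|<C,\ |z|<C\}$ and both concordances are cylindrical for $|t|\ge C$.

The map $\Psi$ preserves $\mathbb R\times K$. Since it is the identity on the ends, it preserves the linking number
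$$\operatorname{lk}:H_n\big(\mathbb R\times(\mathbb R^{2n+1}\setminus K)\big)\to\mathbb Z.$$

Let $X_m\subset V_m$ be the track of the inner cusp sphere of $U$ over $[-C,C]$. Close it up by a fixed chain $X$: raise its two boundary spheres to height $z=C$, and join them in the $t$-direction. The chain $X$ misses $\mathbb R\times K$ and is fixed by $\Psi$.

Projected to $\mathbb R^{2n+1}\setminus K$, the cycle $X_m+X$ is homologous to $m$ times the boundary of
$$\{1\le|x|\le5,\ \xi=0,\ \tfrac12\le z\le\tfrac32\}.$$
This chain meets $K$ once, transversely. With suitable orientations, $\operatorname{lk}(X_m+X)=m$.

Now $\Psi X_m-X_{m'}$ is an $n$-cycle in $V_{m'}\cong\mathbb R\times U$. It is homologous to a multiple of $U(1,\frac32)$, which lies above $K$ and so has linking number zero. Therefore $m=m'$. ∎

### Part (2)

We use three known results.

* For every $N'$, a sufficiently stabilized Legendrian unknot $\Lambda\subset S^3$ has $N'$ Lagrangian self-concordances that are pairwise inequivalent under homeomorphisms of $\mathbb R\times S^3$ [DR, Thm. 1.3].
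* Two neat embeddings of a compact connected surface in $[0,1]\times\mathbb R^4$ that agree near the boundary are isotopic relative to the boundary [Ha, Hu].
* Two connected loose Legendrians that are formally Legendrian isotopic with compact support are Legendrian isotopic with compact support [Mu; EM, Prop. 2.1].

Take $N'=4N$. Remove from $S^3$ a point missed by the projections of all these concordances, so that they lie in the symplectization of $\mathbb R^3$. They are exact, because their first homology is carried by an end.

Their lifts are loose. Indeed, a conical end is contactomorphic to the product of $\Lambda$ with the zero section in the cotangent bundle of an interval. The product of a zigzag with this zero section contains a loose chart [Mu].

At least $2N$ of the concordances act in the same way on the orientations of $\Lambda$. After adjusting the $z$-translations of the ends by conical isotopies, parametrize their lifts by $\mathbb R\times S^1$ so that they agree outside a compact set.

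Comparing Lagrangian frames along $\mathbb R\times\{\mathrm{pt}\}$ gives relative rotation numbers in $\pi_1U(2)=\mathbb Z$. We can make all of these vanish. A full rotation of the Lagrangian projection of $\Lambda$ is a Legendrian loop, and its slow trace, as in Part (1), is an embedded concordance. Concatenating with it changes the rotation number by $\pm1$, according to the direction of rotation. Since it is the track of a smooth isotopy, it does not change the homeomorphism type of a concordance in $\mathbb R\times S^3$.

The lifts are smoothly isotopic with compact support. So we can transport their formal Legendrian structures to a single embedding. These structures are sections, fixed at the ends, of a bundle whose fibre $F$ is the homotopy fibre of $U(2)\to V_2(\mathbb R^5)$.

The Stiefel manifold $V_2(\mathbb R^5)$ is 2-connected, with $\pi_3=\mathbb Z/2$. Hence $F$ is connected, $\pi_1F=\pi_1U(2)$, and $|\pi_2F|\le2$. Relative to its boundary, an annulus has one 1-cell and one 2-cell. The obstruction to a homotopy of sections over the 1-cell is the relative rotation number, which vanishes. So our lifts fall into at most two formal isotopy classes.

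Some $N$ of them are therefore formally isotopic, and hence Legendrian isotopic with compact support. The corresponding concordances are pairwise not smoothly isotopic. ∎

These examples have nonempty negative ends. The analogous question for fillings is not settled here.

## References

[CDG] B. Chantraine, G. Dimitroglou Rizell, P. Ghiggini, *Representations of the Chekanov–Eliashberg algebra from closed exact Lagrangians I*, arXiv:2508.20964.

[Ch] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002).

[DR] G. Dimitroglou Rizell, *Lagrangian approximation of totally real concordances*, arXiv:2408.16614.

[Ek] T. Ekholm, *Rational symplectic field theory over $\mathbb Z_2$ for exact Lagrangian cobordisms*, J. Eur. Math. Soc. 10 (2008).

[EES1] T. Ekholm, J. Etnyre, M. Sullivan, *Orientations in Legendrian contact homology and exact Lagrangian immersions*, Internat. J. Math. 16 (2005).

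[EES2] T. Ekholm, J. Etnyre, M. Sullivan, *Legendrian contact homology in $P\times\mathbb R$*, Trans. Amer. Math. Soc. 359 (2007).

[EHK] T. Ekholm, K. Honda, T. Kálmán, *Legendrian knots and exact Lagrangian cobordisms*, J. Eur. Math. Soc. 18 (2016).

[EK] T. Ekholm, T. Kálmán, *Isotopies of Legendrian 1-knots and Legendrian 2-tori*, J. Symplectic Geom. 6 (2008).

[EM] Y. Eliashberg, E. Murphy, *Lagrangian caps*, Geom. Funct. Anal. 23 (2013).

[Ha] A. Haefliger, *Plongements différentiables de variétés dans variétés*, Comment. Math. Helv. 36 (1961).

[Hu] J. F. P. Hudson, *Embeddings of bounded manifolds*, Proc. Cambridge Philos. Soc. 72 (1972).

[Ka] C. Karlsson, *A note on coherent orientations for exact Lagrangian cobordisms*, Quantum Topol. 11 (2020).

[Mu] E. Murphy, *Loose Legendrian embeddings in high dimensional contact manifolds*, arXiv:1201.2245.

[PR] Y. Pan, D. Rutherford, *Functorial LCH for immersed Lagrangian cobordisms*, arXiv:1905.08730.

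[Se] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, European Mathematical Society, 2008.

[Si] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in Holomorphic Curves in Symplectic Geometry, Progr. Math. 117, Birkhäuser, 1994.
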